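\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{Bi-Lipschitz geometry of doubling spaces with an excluded planar minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bi-Lipschitz embedding problem for doubling subsets of bounded turning spaces that exclude a fixed planar graph $H$ as a minor. Quasiconformal trees correspond to the triangle. First, we show that such a set embeds in a Euclidean space if and only if it embeds in Hilbert space, and that the passage to finite dimensions costs only a factor $1+\e$ in distortion. Thus the Lang--Plaut problem has a positive answer in this class. Second, we show that the doubling condition alone guarantees an embedding exactly when $H$ is series-parallel. In this sense the Laakso graphs are the only topological obstruction.
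\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A map $F$ from a metric space $X$ to a normed space is a \emph{bi-Lipschitz embedding with distortion at most $D$} if, after rescaling,
\[ d(x,y)\le \|F(x)-F(y)\|\le D\,d(x,y)\qquad\text{for all }x,y\in X.\]
To decide which spaces embed in this way into some $\R^n$ is a central problem of analysis on metric spaces \cite[Open Problem 12.3]{Heinonen}. We study it under two hypotheses.
\begin{itemize}
\item $X$ is \emph{$N$-doubling}: any subset of diameter $r$ is a union of at most $N$ sets of diameter at most $r/2$.
\item $X$ has \emph{$C$-bounded turning in} a metric space $T\supseteq X$: any distinct $x,y\in X$ are joined by an arc in $T$ of diameter at most $Cd(x,y)$.
\end{itemize}
The first is necessary for an embedding. The second ties the metric to the topology of $T$. When $X=T$ is compact, it agrees with the usual definition by continua, up to the value of $C$.

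A tree with both properties is called a \emph{quasiconformal tree}. Gupta, Krauthgamer and Lee \cite{GKL} embedded doubling geodesic trees in Euclidean space. David and Vellis \cite{DV} embedded quasi-arcs, reduced the case of quasiconformal trees to their sets of leaves, and asked whether all such trees embed. David, Eriksson-Bique and Vellis \cite{DEV} proved that they do. They also pointed out that the theorem does not extend to all one-dimensional continua: the graphs of Laakso \cite{Laakso} and Lang--Plaut \cite{LP} are geodesic and uniformly doubling, yet do not embed uniformly even in Hilbert space.

Lang and Plaut \cite{LP} asked whether a doubling space that embeds in Hilbert space must embed in some $\R^n$. Embeddability in Hilbert space is characterized by explicit quadratic inequalities between distances \cite{LLR}, so a positive answer would have solved the embedding problem; see the discussion in \cite{NN}. A counterexample has recently been given in \cite{OAI}. Two questions therefore remain:
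\begin{itemize}
\item Which topological restrictions make the doubling condition sufficient for a Euclidean embedding?
\item Which topological restrictions make an embedding in Hilbert space sufficient?
\end{itemize}

We express the restrictions through graph minors. A finite graph $H$ is a \emph{minor of $T$} if $T$ contains a homeomorphic copy of a finite graph that has $H$ as a minor. A graph is \emph{series-parallel} if it has no $K_4$ minor; such graphs are planar. Here is our main theorem.

\begin{thm}\label{thm:main}
Let $H$ be a finite graph, let $T$ be a metric space with no $H$ minor, and let $X\subseteq T$ be $N$-doubling with $C$-bounded turning in $T$.
\begin{enumerate}
\item Suppose that $H$ is planar. Then $X$ embeds bi-Lipschitzly in a Euclidean space if and only if it does so in Hilbert space. More precisely, if $u\colon X\to\ell_2$ has distortion at most $D$ and $\e\in(0,1)$, there is $F\colon X\to\R^n$ with
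\[ (1-\e)|u(x)-u(y)|\le |F(x)-F(y)|\le(1+\e)|u(x)-u(y)|\qquad\text{for all }x,y\in X,\]
where $n$ depends only on $H,N,C,D,\e$.
\item Suppose that $H$ is series-parallel. Then $X$ embeds bi-Lipschitzly in some $\R^n$, with dimension and distortion depending only on $H,N,C$.
\item If $H$ is not series-parallel, there is a compact, geodesic, doubling space with no $H$ minor and no bi-Lipschitz embedding in Hilbert space.
\end{enumerate}
\end{thm}

Parts (1) and (2) are the new results. Part (3) is Laakso's example, and shows that (2) is a complete answer to the first question in terms of an excluded minor.

\subsection{Dimension reduction}
Part (1) applies, for example, to any doubling, bounded turning metric on the Sierpi\'nski gasket or on the limit of the Laakso graphs. Together with \cite{LLR}, it characterizes the embeddable ones intrinsically.

Dimension reduction with distortion $1+\e$, in a dimension independent of the number of points, was known for snowflakes: by Kahane \cite{Kahane} for the line, and by Bartal--Recht--Schulman \cite{BRS} and Gottlieb--Krauthgamer \cite{GK} for doubling subsets of $\ell_2$. Part (1) requires no snowflaking. To our knowledge, the bound $1+\e$ is new even for quasi-arcs in Hilbert space. We do not know whether the planarity of $H$ is needed.

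\begin{question}
Does Theorem \ref{thm:main}(1) hold for non-planar $H$? In particular, does it hold for doubling, bounded turning metrics on the $2$-sphere?
\end{question}

\subsection{Embeddings beyond trees}
When $H$ is a triangle, part (2) is the theorem of \cite{DEV}; our proof does not use that theorem. The case $H=K_{2,3}$ covers all doubling, bounded turning continua that contain no theta curve, however densely their cycles are distributed. Part (2) also leads to an exact description of the topological types on which doubling is always sufficient.

\begin{cor}\label{cor:peano}
For a Peano continuum $T$ the following are equivalent.
\begin{enumerate}
\item Each point has a neighborhood that excludes some series-parallel graph as a minor.
\item For every bounded turning metric inducing the topology of $T$, every doubling subset of $T$ embeds bi-Lipschitzly in a Euclidean space.
\item Statement (2) holds with Hilbert space as the target.
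\end{enumerate}
\end{cor}

Our proofs take place on finite graphs. For a class $\mathcal G$ of finite graphs, call a \emph{$\mathcal G$-metric} any set of vertices of a connected graph in $\mathcal G$, with the path metric given by some positive edge lengths.

\begin{cor}\label{cor:graphs}
Let $\mathcal G$ be closed under taking minors.
\begin{enumerate}
\item The $N$-doubling $\mathcal G$-metrics embed in Euclidean space with bounded dimension and distortion, for each $N$, if and only if $\mathcal G$ omits some series-parallel graph.
\item If $\mathcal G$ has bounded treewidth, every $N$-doubling $\mathcal G$-metric that embeds in $\ell_2$ with distortion $D$ embeds with distortion $(1+\e)D$ in $\R^n$, where $n=n(\mathcal G,N,D,\e)$.
\end{enumerate}
\end{cor}

Few families of metrics were known to embed in Euclidean space with bounded distortion; the list in \cite{AFGN} consists of snowflakes of doubling metrics, doubling trees, and graphs of bounded bandwidth. Corollary \ref{cor:graphs}(1) adds, among others, the doubling metrics of outerplanar graphs and of graphs of bounded pathwidth.

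\subsection{A criterion for embeddability}\label{sec:introcrit}
Part (2) rests on a statement about arbitrary doubling spaces. Call a metric space \emph{$K$-Euclidean} if it embeds in $\ell_\infty^n$ with distortion at most $K$ for some $n\le K$.

A \emph{chain} in $X$ is a finite sequence $\g=(x_0,\dots,x_n)$ in which consecutive points are distinct. Its \emph{links} are the pairs $e=(x_{i-1},x_i)$, of length $|e|=d(x_{i-1},x_i)$, and $|\g|$ is the sum of these lengths. For $A\subseteq X$, a pair $(x,y)$ is \emph{$A$-visible} if
\[ \min\{\dist(x,A),\dist(y,A)\}<d(x,y).\]
We write $|\g|_A$ for the total length of the $A$-visible links of $\g$.

\begin{definition}
Let $\eta\in(0,1]$. A set $A\subseteq X$ \emph{$\eta$-guards} a pair $(p,q)$ of distinct points if
\[ |\g|+|\g|_A\ge(1+\eta)\,d(p,q)\qquad\text{for every chain $\g$ in $X$ from $p$ to $q$.}\]
\end{definition}

Thus a guard intercepts a definite fraction of each almost geodesic chain.

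\begin{thm}\label{thm:criterion}
Let $X$ be $N$-doubling. If each pair of distinct points of $X$ is $\eta$-guarded by a $K$-Euclidean subset of $X$, then $X$ is $K'$-Euclidean, where $K'$ depends only on $N,\eta,K$.
\end{thm}

The converse is trivial, since $X$ itself guards every pair. In a snowflake of a doubling space, each pair is guarded by a set of bounded cardinality, so Theorem \ref{thm:criterion} contains Assouad's theorem \cite{Assouad}; compare the description of snowflakes by Tyson and Wu \cite{TW}.

\subsection{Outline of the paper}
Section \ref{sec:prelim} reduces matters to finite graphs. In Section \ref{sec:reduction} we prove the discrete form of Theorem \ref{thm:main}(1). We cut the graph at boundedly many points per ball and scale, and rebuild it in $\R^n$ while keeping certain distances \emph{exactly}, so that no errors accumulate from one scale to the next.

Section \ref{sec:criterion} proves Theorem \ref{thm:criterion}. In Section \ref{sec:sp} we show that a pair without a Euclidean guard spans a large series-parallel minor. These two sections are independent of Section \ref{sec:reduction}. Section \ref{sec:examples} recalls the Laakso graphs and completes the proofs of the results above.

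\section{Preliminaries}\label{sec:prelim}

\subsection{Metric spaces}
Balls $B(x,r)$ are open, $|\cdot|$ is the Euclidean or Hilbert norm, and $\|\cdot\|$ is the norm of $\ell_\infty^n$. A set is \emph{$r$-separated} if its points are at mutual distances at least $r$. Embeddings of $K$-Euclidean sets are normalized so that $d(x,y)/K\le\|F(x)-F(y)\|\le d(x,y)$. By McShane's theorem, a Lipschitz map into $\ell_\infty^n$ defined on a subset of a pseudometric space extends to the whole space with the same constant.

\begin{lem}[{\cite[Theorem 3.2]{LP}}]\label{lem:union}
A union of $m$ $K$-Euclidean subsets of a metric space is $K'$-Euclidean, with $K'$ depending only on $m$ and $K$.
\end{lem}

\subsection{Graphs and minors}
We refer to \cite{Diestel} for graph theory. A \emph{model} of $H$ in a graph $G$ assigns to the vertices of $H$ pairwise disjoint, nonempty, connected sets of vertices of $G$, called \emph{branch sets}, so that adjacent vertices receive sets joined by an edge. The graph $H$ is a minor of $G$ if it has a model in $G$.

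We use Menger's theorem and the following two facts. For each planar $H$, every graph of sufficiently large treewidth has an $H$ minor \cite{RS}. If a graph has a family of connected, pairwise intersecting vertex sets that cannot all be met by fewer than $t$ vertices, then its treewidth is at least $t-1$ \cite[Chapter 12]{Diestel}.

\begin{definition}
A \emph{$C$-turning graph} $(G,X)$, where $C\ge1$, consists of a finite graph $G$, a metric $d$ on its vertex set $V$, a subset $X\subseteq V$, and, for all distinct $x,y\in X$, a path $P_{xy}$ in $G$ from $x$ to $y$ whose vertex set has diameter at most $Cd(x,y)$.
\end{definition}

\begin{lem}\label{lem:finite}
If a finite set $X$ has $C$-bounded turning in $T$, then $T$ contains a finite graph $G$ such that $(G,X)$, with the metric of $T$, is a $2C$-turning graph.
\end{lem}

\begin{proof}
Start with $G=X$ and treat the pairs $x,y$ one at a time. Let $\alpha$ be an arc from $x$ to $y$ of diameter at most $Cd(x,y)$. The current graph $G$ is compact and locally connected. So there is $\sigma>0$ such that points of $G$ at distance at most $\sigma$ are joined in $G$ by an arc of diameter at most $d(x,y)/2$.

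Only finitely many components of $\alpha\setminus G$ have diameter greater than $\sigma/2$. Add these to $G$ as new edges. Each of the finitely many remaining subarcs of $\alpha$ can be traversed in finitely many steps of size at most $\sigma$ between points of the old graph. Hence $x$ and $y$ are joined in the new graph within distance $d(x,y)/2$ of $\alpha$. When all pairs have been treated, subdivide to obtain a simple graph.
\end{proof}

\section{Dimension reduction with an excluded planar minor}\label{sec:reduction}

The goal of this section is the following discrete version of Theorem \ref{thm:main}(1).

\begin{thm}\label{thm:reduction}
Let $H$ be planar, and let $(G,X)$ be a $C$-turning graph such that $G$ has no $H$ minor and $X$ is $N$-doubling. Let $u\colon X\to\ell_2$ satisfy $d(x,y)\le|u(x)-u(y)|\le Dd(x,y)$. For each $\e>0$ there is a map $F$ from $X$ to a Euclidean space, of dimension depending only on $H,N,C,D,\e$, such that
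\[ \big|\,|F(x)-F(y)|-|u(x)-u(y)|\,\big|\le\e\, d(x,y)\qquad\text{for all }x,y\in X.\]
\end{thm}

\textbf{Throughout Section \ref{sec:reduction} we fix $H,G,X,u$ as in this theorem, with $X$ containing at least two points.}

For $\rho>0$, let $G(\rho)$ be the subgraph formed by the vertices in $X$ and the paths $P_{xy}$ with $Cd(x,y)\le\rho$. The ends of each edge of $G(\rho)$ are at distance at most $\rho$, and each of its vertices is joined to $X$ by a path of diameter at most $\rho$.

\subsection{Cutting at a bounded number of points}
The first lemma is a discrete relative of the well spread local cut points of Carrasco Piaggio \cite{Carrasco}.

\begin{lem}\label{lem:cut}
There are $\tau\in(0,\frac1{20}]$ and $k\ge1$, depending only on $H,N,C$, with the following property. For $z\in X$ and $R>0$, there is a set $Q(z,R)\subseteq B(z,3R)$ of at most $k$ vertices of $G(\tau R)$ that meets every path in $G(\tau R)$ from $B(z,R)$ to $V\setminus B(z,2R)$.
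\end{lem}

\begin{proof}
Choose $t\ge2$ so that treewidth at least $t-1$ forces an $H$ minor, and put $\tau=1/(20Ct)$. Partition $X\cap B(z,3R)$ into at most $M=M(N,\tau)$ sets of diameter at most $\tau R$. Let $k=tM^t$, and suppose that there are more than $k$ disjoint paths of the stated kind.

For $1\le l\le t$ put $r_l=R+lR/(t+1)$. Each path has a vertex $v$ with $|d(z,v)-r_l|\le\tau R$, and $v$ is joined by a path of diameter at most $\tau R$ to a point of $X\cap B(z,3R)$. By the pigeonhole principle, there are $t$ of the paths, $A_1,\dots,A_t$, such that for each $l$ the resulting $t$ points of $X$ belong to a single set of the partition. Join these points by paths $P_{xy}$. Together with the $t$ short paths, this gives a connected set $B_l$ that meets every $A_i$ and on which
\[ |d(z,\cdot)-r_l|\le 3C\tau R<\frac{R}{2(t+1)}.\]
So the sets $B_l$ are disjoint. The sets $A_i\cup B_l$ are connected and pairwise intersecting, and a set of fewer than $t$ vertices misses some $A_i$ and some $B_l$. Thus $G$ has treewidth at least $t-1$, a contradiction.

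By Menger's theorem, at most $k$ vertices meet all the paths. We may discard those outside $B(z,3R)$, since each path can be stopped when it first leaves $B(z,2R)$.
\end{proof}

Set
\[ k_1=kN^5,\qquad \lambda=\frac1{100k_1},\qquad R_j=\frac{2C\diam X}{\tau}\,\lambda^j,\qquad G_j=G(\tau R_j)\qquad(j\in\mathbb Z).\]
Then $G_{j+1}\subseteq G_j$. For $j\le0$ we have $G_j=G_0$, and this graph has diameter at most $R_0$.

We define vertex sets $S_1,S_2,\dots$ inductively. Let $Z_j$ be a maximal $R_j/2$-separated subset of
\[ \{x\in X:\dist(x,S_1\cup\dots\cup S_{j-1})\ge4R_j\},\]
where the distance to the empty set is infinite, and put $S_j=\bigcup_{z\in Z_j}Q(z,R_j)$.

\begin{lem}\label{lem:S}
The following hold for each $j\ge1$.
\begin{enumerate}
\item A set of diameter less than $R_j$ meets at most one of $S_1,\dots,S_j$, and meets it in at most $k_1$ points.
\item Each component of $G_j-S_j$ has diameter at most $13k_1R_j$.
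\end{enumerate}
\end{lem}

\begin{proof}
By construction, $S_l$ is at distance at least $R_l$ from the earlier sets. The points $z\in Z_l$ for which $Q(z,R_l)$ meets a given set of diameter at most $R_l$ form a set of diameter at most $8R_l$, so there are at most $N^5$ of them. This proves (1).

Let $U$ be a component of $G_j-S_j$, and let $E=S_1\cup\dots\cup S_{j-1}$. If a vertex of $U$ is at distance at least $5R_j$ from $E$, then it lies in $B(z,R_j)$ for some $z\in Z_j$. Since $U$ avoids $Q(z,R_j)$, we get $U\subseteq B(z,2R_j)$.

Otherwise every vertex of $U$ is within $5R_j$ of $E$. If $\diam U>13k_1R_j$, there are $v_0,\dots,v_{k_1}\in U$ with $12lR_j\le d(v_0,v_l)\le(12l+1)R_j$. Points of $E$ nearest to these vertices are distinct, and form a set of diameter at most $36k_1R_j<R_{j-1}$. This contradicts (1).
\end{proof}

\subsection{Isometric gluing}
Choose maximal $R_j$-separated sets $X_0\subseteq X_1\subseteq\cdots$ in $X$. Then $X_j=X$ for large $j$. Put $L=4(k_1+1)CD$.

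The next proof uses the classical vertex-by-vertex realization of a framework of bounded treewidth in low dimension; see \cite{BC}. The use of residue classes follows the shifting method of Baker \cite{Baker}. It is essential that $L$ does not depend on $m$ or $J$.

\begin{lem}\label{lem:glue}
For positive integers $m$ and $J$ there are maps $F_1,\dots,F_J\colon X\to\R^n$, with $n=n(H,N,C,m,J)$, that have the following property. If $j\ge0$ and $x,y\in X_{j+m}$ satisfy $Cd(x,y)\le\tau R_j$, then
\begin{enumerate}
\item $|F_i(x)-F_i(y)|\le Ld(x,y)$ for all $i$;
\item $|F_i(x)-F_i(y)|=|u(x)-u(y)|$ for all $i$ with at most one exception.
\end{enumerate}
\end{lem}

\begin{proof}
Extend $u$ to $V$ by giving each vertex the value of $u$ at a nearest point of $X$. Then
\begin{equation}\label{eq:nearest}
|u(v)-u(x)|\le2D\,d(v,x)\qquad\text{for }v\in V,\ x\in X.
\end{equation}
For $j\ge0$ put $M_j=X_j\cup S_1\cup\dots\cup S_j$, and let $M=\bigcup_jM_j$. For $v\in M$, let $b(v)$ be the least $j$ with $v\in M_j$. Order $M$ linearly so that $b$ is nondecreasing.

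Fix $i$, and for $j\in\mathbb Z$ let $\Sigma_j$ be the union of the sets $S_l$ with $1\le l\le j$ and $l\equiv i\pmod J$. Call $w\in M$ a \emph{predecessor} of $v\in M$ if $w$ comes before $v$ and some walk from $v$ to $w$ in $G_{b(v)-m}$ has no interior vertex in $\Sigma_{b(v)-m}$. Note that $v\notin\Sigma_{b(v)-m}$.

\smallskip
\emph{Step 1. Of two predecessors of $v$, the earlier is a predecessor of the later.} Let them be $w$ and $w'$, with $w$ earlier, and concatenate the two walks at $v$. As $b(w')\le b(v)$, the result lies in $G_{b(w')-m}$ and has no interior vertex in $\Sigma_{b(w')-m}$.

\smallskip
\emph{Step 2. Each $v$ has at most $n=n(H,N,C,m,J)$ predecessors.} Put $j=b(v)-m$, and choose $l\equiv i\pmod J$ with $j-J<l\le j$. If $l\ge1$, a walk as above lies, except for its last vertex, in one component of $G_l-S_l$. If $l\le0$, it has diameter at most $R_0\le R_l$. In either case, by Lemma \ref{lem:S}(2), all predecessors lie in
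\[ M_{j+m}\cap B(v,14k_1R_{j-J}).\]
This ball has diameter less than $R_{j-J-1}$. By Lemma \ref{lem:S}(1), it contains at most $k_1$ points of all the sets $S_h$ with $h<j-J$ together. By doubling, it contains a bounded number of points of $X_{j+m}$, and meets a bounded number of the sets $Q(z,R_h)$ with $z\in Z_h$ and $j-J\le h\le j+m$.

\smallskip
\emph{Step 3. Definition of $F_i$.} We define $F_i\colon M\to\R^n$ point by point, so that $|F_i(v)-F_i(w)|=|u(v)-u(w)|$ whenever $w$ is a predecessor of $v$. Let $W$ be the set of predecessors of $v$. By Step 1 and induction, $F_i|_W$ and $u|_W$ have the same pairwise distances. By Step 2, the set $u(W\cup\{v\})$ has an isometric copy in $\R^n$. A rigid motion of $\R^n$ carries the copy of $u(w)$ to $F_i(w)$ for all $w\in W$. Let $F_i(v)$ be the image of the copy of $u(v)$.

By the monotonicity of $G_j$ and $\Sigma_j$, we obtain:
\begin{equation}\label{eq:exact}
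\parbox{0.8\textwidth}{if $v,w\in M_{j+m}$ are joined by a path in $G_j$ with no interior vertex in $\Sigma_j$, then $|F_i(v)-F_i(w)|=|u(v)-u(w)|$.}
\end{equation}

Now let $x\ne y$ be as in the statement. The path $P_{xy}$ lies in $G_j$ and has diameter less than $R_j$. By Lemma \ref{lem:S}(1), it meets $\Sigma_j$ for at most one value of $i$, so \eqref{eq:exact} gives (2). For any $i$, the vertices of $\Sigma_j$ divide $P_{xy}$ into at most $k_1+1$ subpaths to which \eqref{eq:exact} applies. By \eqref{eq:nearest}, the values of $u$ at the ends of such a subpath differ by at most $4CDd(x,y)$. This gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Choose $J$ with $2DL^2/J\le\e/2$. Choose $m$ so large that $\sigma=2C\lambda^{m-1}/\tau$ satisfies $\sigma\le1/2$ and $(8L+2D)\sigma\le\e/2$. With the maps of Lemma \ref{lem:glue}, put
\[ F=J^{-1/2}(F_1,\dots,F_J)\colon X\to\R^{nJ}.\]

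Fix $x\ne y$, put $\rho=d(x,y)$, and let $j\ge0$ be the largest integer with $2C\rho\le\tau R_j$. Then $R_{j+m}<\sigma\rho$. Let $x_l$ be a point of $X_l$ nearest to $x$, so that $x_l=x$ for large $l$. For $l\ge j+m$ we have
\[ Cd(x_l,x_{l+1})\le2CR_l=\sigma\tau R_{l+1-m}.\]
Hence Lemma \ref{lem:glue}(1) gives $|F(x_l)-F(x_{l+1})|\le2LR_l$. Summing over $l$, we find that $x'=x_{j+m}$ satisfies
\[ d(x,x')\le\sigma\rho\qquad\text{and}\qquad|F(x)-F(x')|\le4L\sigma\rho.\]
Define $y'$ in the same way. As $d(x',y')\le2\rho$, Lemma \ref{lem:glue} applies to $x',y'$ and yields
\[ (1-1/J)\,|u(x')-u(y')|^2\le|F(x')-F(y')|^2\le(1+L^2/J)\,|u(x')-u(y')|^2.\]
Therefore
\[ \big|\,|F(x)-F(y)|-|u(x)-u(y)|\,\big|\le\frac{L^2}{J}\,2D\rho+8L\sigma\rho+2D\sigma\rho\le\e\rho.\qedhere\]
\end{proof}

\section{Embedding spaces with Euclidean guards}\label{sec:criterion}

Here we prove Theorem \ref{thm:criterion}. We exhaust the space by generations, as is done for trees in \cite{DEV}. The guards allow a Lipschitz map on one generation to be extended with a slope that decays geometrically over the later ones. \textbf{Throughout Section \ref{sec:criterion}, $X$ is an $N$-doubling space.}

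\subsection{Enlargements}
Let $Y\subseteq X$ be nonempty and write $r=\dist(\cdot,Y)$. A set $Y'\supseteq Y$ is a \emph{$K$-enlargement} of $Y$ if $Y'\cap B(x,r(x)/2)$ is $K$-Euclidean whenever $r(x)>0$. The next two lemmas are a variant of the embedding theorem of Seo \cite{Seo}.

\begin{lem}\label{lem:whitney}
Let $M\ge1$, and let a $1$-Lipschitz map $F_z\colon X\to\ell_\infty^n$ be given for each $z$ with $r(z)>0$. There is a $1$-Lipschitz map $\Phi\colon X\to\ell_\infty^{n'}$, with $n'=n'(N,n,M)$, that vanishes on $Y$ and satisfies the following whenever $r(x)>0$.
\begin{enumerate}
\item If $r(x)/50\le d(x,y)\le Mr(x)$, then $\|\Phi(x)-\Phi(y)\|\ge r(x)/400$.
\item If $d(x,y)\le r(x)/50$, then $\|\Phi(x)-\Phi(y)\|\ge\|F_z(x)-F_z(y)\|/6$ for some $z$ with $d(x,z)\le r(x)/1000$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z\subseteq\{r>0\}$ be maximal subject to $d(z,z')\ge\min\{r(z),r(z')\}/1000$ for distinct $z,z'\in Z$. By doubling, we can color $Z$ with a number of colors depending only on $N$ and $M$ so that distinct points of one color with $1/4\le r(z)/r(z')\le4$ satisfy $d(z,z')>4Mr(z)$. Put
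\[ t_z=\big(r(z)/10-d(\cdot,z)\big)_+,\qquad \chi_z=\min\{1,20t_z/r(z)\},\qquad \Psi_z=\big(t_z,\ \chi_z\cdot(F_z-F_z(z))\big).\]
The map $\Psi_z$ is $3$-Lipschitz and vanishes outside $B_z=B(z,r(z)/10)$. The balls $B_z$ of one color are disjoint, so the sum of the maps $\Psi_z$ of one color is $6$-Lipschitz. Let the coordinates of $6\Phi$ be these sums and the function $r$.

Given $x$, choose $z\in Z$ with $d(x,z)\le r(x)/1000$. In case (2) we have $\chi_z(x)=\chi_z(y)=1$, which proves the claim. In case (1), we are done if $|r(x)-r(y)|\ge r(x)/2$. Otherwise the coloring ensures that $y$ lies in no ball $B_{z'}$ with $z'\neq z$ of the same color as $z$. Then
\[ 6\|\Phi(x)-\Phi(y)\|\ge t_z(x)-t_z(y)\ge\min\{t_z(x),\,d(x,y)-2d(x,z)\}\ge0.018\,r(x).\qedhere\]
\end{proof}

Say that a map \emph{$K$-separates} a family of pairs if it is a $1$-Lipschitz map $F\colon X\to\ell_\infty^n$, with $n\le K$, and $\|F(x)-F(y)\|\ge d(x,y)/K$ for all pairs in the family.

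\begin{lem}\label{lem:separate}
There is $K'=K'(N,K)$ with the following properties.
\begin{enumerate}
\item If $Y$ is $K$-Euclidean, some map $K'$-separates the $Y$-visible pairs.
\item If $Y'$ is a $K$-enlargement of $Y$, some map that vanishes on $Y$ $K'$-separates the pairs that are $Y'$-visible but not $Y$-visible.
\item A $K$-enlargement of a $K$-Euclidean set is $K'$-Euclidean.
\end{enumerate}
\end{lem}

\begin{proof}
Write $s=d(x,y)$. For (1), extend the embedding of $Y$ to a $1$-Lipschitz map $F$ on $X$. Let $(x,y)$ be $Y$-visible with $r(x)\ge r(y)$. If $r(x)<s/(8K)$, comparison with nearby points of $Y$ gives $\|F(x)-F(y)\|\ge s/(2K)$. Otherwise $r(x)/2\le s\le8Kr(x)$, and Lemma \ref{lem:whitney}(1) with $M=8K$ applies. So $(F,\Phi)$ is the required map.

For (2), let $F_z$ be given by (1) for the set $Y'\cap B(z,r(z)/2)$, with $F_z=0$ if this set is empty, and apply Lemma \ref{lem:whitney} with $M=1$. A pair that is not $Y$-visible has $s\le r(x)$. If $s\ge r(x)/50$, use part (1) of that lemma. If $s<r(x)/50$ and the pair is $Y'$-visible, then it is visible for $Y'\cap B(z,r(z)/2)$ whenever $d(x,z)\le r(x)/1000$, so part (2) applies.

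Statement (3) follows from (1) and (2), since any two distinct points of $Y'$ form a $Y'$-visible pair.
\end{proof}

\subsection{Guarding all Whitney pairs}
\textbf{For the rest of the paper, $\delta=1/2000$.} We call $(p,q)$ a \emph{Whitney pair} for $Y$ if $0<\delta r(p)\le d(p,q)\le2\delta r(p)$.

\begin{lem}\label{lem:enlarge}
Given $K\ge1$ and $\eta,\mu\in(0,1]$, there is $K'=K'(N,K,\eta,\mu)$ such that each nonempty $Y\subseteq X$ has a $K'$-enlargement $Y'$ with the following properties.
\begin{enumerate}
\item $\dist(x,Y')\le\mu\, r(x)$ for all $x\in X$.
\item $Y'$ $(\eta/2)$-guards every Whitney pair that is $\eta$-guarded by some $K$-Euclidean set.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $A$ $\eta$-guards $(p,q)$, and put $s=d(p,q)$. Then $A\cap B(p,4s)$ also $\eta$-guards $(p,q)$. Indeed, only chains of length less than $2s$ matter, and for these the visible links are unchanged. Moreover, $A$ $(\eta/2)$-guards any pair $(p',q')$ for which $h=d(p,p')+d(q,q')$ is at most $\eta d(p',q')/8$. To see this, extend a chain $\g$ from $p'$ to $q'$ by at most two links, to get
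\[ |\g|+|\g|_A+2h\ge(1+\eta)s\ge(1+\eta)d(p',q')-2h.\]

Among the Whitney pairs that have a $K$-Euclidean $\eta$-guard, take a maximal family $\mathcal W$ whose distinct members satisfy
\[ d(p,p')+d(q,q')\ge\frac{\eta\delta}{8}\min\{r(p),r(p')\}.\]
For $(p,q)\in\mathcal W$ choose such a guard $A_{pq}\subseteq B(p,8\delta r(p))$. Let $Z\subseteq\{r>0\}$ be maximal subject to $d(z,z')\ge\mu\min\{r(z),r(z')\}$ for distinct $z,z'\in Z$. Put
\[ Y'=Y\cup Z\cup\bigcup_{(p,q)\in\mathcal W}A_{pq}.\]
Properties (1) and (2) follow from maximality.

If $A_{pq}$ meets $B(x,r(x)/2)$, then $r(p)\ge r(x)/3$ and $p,q\in B(x,r(x))$. By doubling, this ball $B(x,r(x)/2)$ meets a bounded number of the sets $A_{pq}$ and contains a bounded number of points of $Z$. It does not meet $Y$. Now apply Lemma \ref{lem:union}.
\end{proof}

\begin{lem}\label{lem:coarsen}
Suppose that $Y'\supseteq Y$ $\eta'$-guards all Whitney pairs for $Y$, and that $\dist(\cdot,Y')\le\delta r/2$. For each chain $\g$ that ends in $Y$, there is a chain $\g'$ with the same endpoints such that
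\[ (1+\eta')|\g'|\le|\g|+2|\g|_{Y'}\qquad\text{and}\qquad|\g'|_B\le|\g|_B\quad\text{for all }B\subseteq Y.\]
\end{lem}

\begin{proof}
We cut $\g$ into consecutive pieces and replace each piece so that the first inequality holds for it. No new link will be $Y$-visible, which gives the second inequality. Let $p$ be the first vertex of the next piece.

If $r(p)=0$, the piece is a single link, which is $Y'$-visible, and we keep it. If $r(p)>0$, the piece ends at the first later vertex $q$ with $d(p,q)\ge\delta r(p)$. This vertex exists because $\g$ ends in $Y$. If $d(p,q)\le2\delta r(p)$, replace the piece by the link $(p,q)$. This is a Whitney pair, so it is $\eta'$-guarded by $Y'$ and is not $Y$-visible.

In the remaining case, the last link $e=(p',q)$ of the piece satisfies $|e|>\delta r(p)>d(p,p')$. It is $Y'$-visible, since $\dist(p',Y')\le\delta(1+\delta)r(p)/2$. Replace the piece by $(p,p',q)$, omitting $p'$ if $p'=p$. The pair $(p,p')$ is not $Y$-visible. The new length is at most the old length and at most $2|e|$, which gives the first inequality.
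\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}
All constants below depend only on $N,\eta,K$. Let $Y_0$ be a single point, and let $Y_{k+1}$ be the enlargement of $Y_k$ given by Lemma \ref{lem:enlarge} with $\mu=\delta/2$. In particular,
\begin{equation}\label{eq:halve}
\dist(x,Y_{k+1})\le\tfrac12\dist(x,Y_k).
\end{equation}
The \emph{level} $\ell=\ell(x,y)$ of a pair of distinct points is the least $k$ for which the pair is $Y_k$-visible. It is finite by \eqref{eq:halve}, and both points are within $2d(x,y)$ of $Y_\ell$.

Put $\theta=1/(1+\eta/2)$ and $C_0=2/(1-\theta)$. Define pseudometrics $\rho_k\le d$ on $X$ by
\[ \rho_k(x,y)=\inf_\g\sum_{e\in\g}\theta^{(\ell(e)-k)_+}|e|,\]
where $\g$ ranges over the chains from $x$ to $y$. We claim that
\begin{equation}\label{eq:rho}
d(x,y)\le C_0\,\rho_k(x,y)\qquad\text{for }x,y\in Y_k.
\end{equation}
Let $\g$ be a chain from $x$ to $y$, and let $h>k$. Put $\g_h=\g$. For $j=h-1,\dots,k$, obtain $\g_j$ from $\g_{j+1}$ by applying Lemma \ref{lem:coarsen} to $Y_j\subseteq Y_{j+1}$. Repeated use of the second inequality there gives $|\g_{j+1}|_{Y_{j+1}}\le|\g|_{Y_{j+1}}$. Hence $|\g_j|\le\theta|\g_{j+1}|+2\theta|\g|_{Y_{j+1}}$, and
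\[ d(x,y)\le|\g_k|\le\theta^{h-k}|\g|+2\sum_{j>k}\theta^{j-k}|\g|_{Y_j}.\]
A link $e$ contributes at most $C_0\theta^{(\ell(e)-k)_+}|e|$ to the last term. Letting $h\to\infty$ proves \eqref{eq:rho}.

By Lemma \ref{lem:separate}, there are a constant $K_1$ and maps $\Phi_k\colon X\to\ell_\infty^n$ such that $\Phi_k$ $K_1$-separates the pairs of level $k$ and, for $k\ge1$, vanishes on $Y_{k-1}$. Fix $m$ with $8C_02^{-m}\le1/(2K_1)$. By \eqref{eq:rho}, the restriction of $\Phi_k$ to $Y_{k+m}$ has an extension $\Psi_k\colon X\to\ell_\infty^n$ that is $C_0$-Lipschitz for $\rho_{k+m}$, and hence also for $d$. By \eqref{eq:halve},
\[ \|\Psi_k(x)-\Phi_k(x)\|\le2C_02^{-m}\dist(x,Y_k).\]

Let $(x,y)$ have level $\ell$. The last estimate shows that
\begin{equation}\label{eq:lower}
\|\Psi_\ell(x)-\Psi_\ell(y)\|\ge d(x,y)/(2K_1).
\end{equation}
For $k\le\ell$ we have $\rho_{k+m}(x,y)\le\theta^{\ell-k-m}d(x,y)$. For $k>\ell$, the map $\Psi_k$ vanishes on $Y_{k-1}$, and both points are within $2^{\ell-k+2}d(x,y)$ of that set. Since $\theta\ge1/2$, in both cases
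\begin{equation}\label{eq:decay}
\|\Psi_k(x)-\Psi_k(y)\|\le8C_0\theta^{-m}\,\theta^{|k-\ell|}\,d(x,y).
\end{equation}

We finish with Assouad's summation \cite{Assouad}. Choose $J$ with $16C_0\theta^{J-m}/(1-\theta)\le1/(4K_1)$, and define
\[ F=(F_1,\dots,F_J),\qquad F_i=\sum_{k\equiv i\ (\mathrm{mod}\ J)}\Psi_k.\]
The series converge pointwise by \eqref{eq:halve}. By \eqref{eq:decay}, $F$ is Lipschitz with a controlled constant. For $i\equiv\ell\pmod J$, \eqref{eq:lower} and \eqref{eq:decay} give $\|F_i(x)-F_i(y)\|\ge d(x,y)/(4K_1)$. \qed

\section{Guards and series-parallel minors}\label{sec:sp}

This section is devoted to the discrete version of Theorem \ref{thm:main}(2).

\begin{thm}\label{thm:sp}
Let $H$ be series-parallel, and let $(G,X)$ be a $C$-turning graph such that $G$ has no $H$ minor and $X$ is $N$-doubling. Then $X$ is $K$-Euclidean, with $K$ depending only on $H,N,C$.
\end{thm}

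\textbf{Throughout Section \ref{sec:sp}, $(G,X)$ is a $C$-turning graph and $X$ is $N$-doubling.} Chains and guards are taken in $X$. For a link $e=(x,y)$, we write $P_e$ for the vertex set of $P_{xy}$.

\subsection{Carrying a two-terminal graph}
A \emph{two-terminal graph} $\Gamma$ is a finite graph with two distinct marked vertices, the source and the sink. From two copies of $\Gamma$, we form $\Gamma\circ\Gamma$ by identifying the sink of the first with the source of the second. We form $\Gamma\parallel\Gamma$ by identifying the two sources and the two sinks.

\begin{definition}
Let $p,q\in X$ and $s=d(p,q)>0$. The pair $(p,q)$ \emph{carries} $\Gamma$ if $\Gamma$ has a model in $G$ such that $p$ lies in the branch set $S^-$ of the source, $q$ lies in the branch set $S^+$ of the sink, and each vertex $z$ of the model satisfies:
\begin{itemize}
\item[(C1)] $d(p,z)+d(z,q)\le1.01s$;
\item[(C2)] $d(p,z)\ge s/4$ unless $z\in S^-$, and $d(q,z)\ge s/4$ unless $z\in S^+$.
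\end{itemize}
We call $\Gamma$ \emph{admissible} if there are $\eta$ and $K$, depending only on $\Gamma,N,C$, such that each pair of distinct points of $X$ either carries $\Gamma$ or is $\eta$-guarded by a $K$-Euclidean set.
\end{definition}

These notions are invariant under scaling. \textbf{In the next five lemmas we consider a pair $a,b\in X$ with $d(a,b)=1$, and we write $f=d(a,\cdot)$.}

\begin{lem}\label{lem:edge}
A single edge is admissible.
\end{lem}

\begin{proof}
Let $\mu=1/(1000C)$, and let $A$ be a maximal $\mu$-separated subset of $X\cap B(a,2)$. It has bounded cardinality. Suppose that $A$ does not $\mu$-guard $(a,b)$, and take a chain $\g$ from $a$ to $b$ with $|\g|+|\g|_A<1+\mu$. Every link is shorter than $\mu$: the visible ones because $|\g|_A<\mu$, and the others because the vertices of $\g$ are within $\mu$ of $A$. So the vertices of all the paths $P_e$ satisfy (C1).

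Split $\g$ at the first vertex where its length reaches $1/2$. Let $W^-$ and $W^+$ be the unions of the sets $P_e$ over the two parts. They are connected and intersect, and $W^-$ lies within $0.51$ of $a$, while $W^+$ lies within $0.51$ of $b$. Take $S^-=W^-$, and let $S^+$ be the component of $W^+\setminus W^-$ containing $b$. These sets are joined by an edge and satisfy (C2).
\end{proof}

\subsection{Sites}
A site records a small model of $\Gamma$ that an almost geodesic chain from $a$ to $b$ passes through cleanly.

\begin{definition}
Let $\g=(x_0,\dots,x_n)$ be a chain from $a$ to $b$ with $|\g|\le1.001$. Let $0<i<k<n$, $p=x_i$, $q=x_k$ and $s=d(p,q)$. Let $W^-$ be the union of the sets $P_e$ over the links before $x_i$, and $W^+$ the union over the links after $x_k$. These data form a \emph{site} for $\Gamma$ if $(p,q)$ carries $\Gamma$ and the following hold:
\begin{itemize}
\item[(S1)] $0.3\le f(p)\le0.7$, $s\le0.001$, and $f(q)-f(p)\ge0.99s$;
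\item[(S2)] $f(z)\le f(p)-\frac12d(z,p)+\frac s{10}$ for $z\in W^-$, and $f(z)\ge f(q)+\frac12d(z,q)-\frac s{10}$ for $z\in W^+$;
\item[(S3)] $d(a,z)+d(z,b)\le1.01$ for $z\in W^-\cup W^+$.
\end{itemize}
For each site we fix a model witnessing that $(p,q)$ carries $\Gamma$, with terminal branch sets $S^\pm$, and denote by $B$ the union of its branch sets.
\end{definition}

\begin{lem}\label{lem:extend}
Given a site, replace $S^-$ by $S^-\cup W^-$ and $S^+$ by $S^+\cup W^+$. The result is a model of $\Gamma$ witnessing that $(a,b)$ carries $\Gamma$. Moreover, $f\ge0.29$ on $B\cup W^+$ and $f\le0.71$ on $B\cup W^-$.
\end{lem}

\begin{proof}
For $z\in B\setminus S^-$, conditions (C1), (C2) and (S1) give
\[ f(z)\ge f(q)-d(z,q)\ge f(p)+0.99s-1.01s+d(p,z)\ge f(p)+s/5.\]
In the same way, $f\le f(q)-s/5$ on $B\setminus S^+$. By (S2), $W^-$ is disjoint from $W^+$ and from $B\setminus S^-$, and $W^+$ is disjoint from $B\setminus S^+$. So we obtain a model.

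The set $B$ lies within $1.01s$ of $p$, and $d(a,p)+d(p,b)\le1.001$. Together with (S3), this gives (C1) for $(a,b)$. Together with (S1) and (S2), it gives the stated bounds on $f$, and these imply (C2).
\end{proof}

We call this the \emph{extended model} of the site. The next lemma produces sites that are much smaller than their distance to a prescribed set.

\begin{lem}\label{lem:sites}
Let $\Gamma$ be admissible. There are $\eta_*$ and $K_*$, depending only on $\Gamma,N,C$, with the following property. If $Y\subseteq X$ is $4$-Euclidean and contains $a$ and $b$, then one of the following holds.
\begin{enumerate}
\item The pair $(a,b)$ is $\eta_*$-guarded by a $K_*$-Euclidean set.
\item There is a chain $\g$ that has, for each interval $I\subseteq[0.3,0.7]$ of length $0.1$, a site for $\Gamma$ with $f(p)\in I$ and $s\le2\delta\dist(p,Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta,K$ be the constants of admissibility, and put
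\[ \mu=\frac{\delta}{300C},\qquad\lambda=\min\{\mu,\eta/8\},\qquad\eta_*=\frac\lambda{200}.\]
Write $r=\dist(\cdot,Y)$, and let $Y'$ be the enlargement from Lemma \ref{lem:enlarge} for $K,\eta,\mu$. By Lemma \ref{lem:separate}(3), it is $K_*$-Euclidean. If (1) fails, there is a chain $\g=(x_0,\dots,x_n)$ from $a$ to $b$ with $|\g|+|\g|_{Y'}<1+\eta_*$.

For a subchain $\beta$ from $x$ to $y$, define its \emph{excess}
\[ \ex(\beta)=|\beta|+|\beta|_{Y'}-\big(f(y)-f(x)\big)\ge|\beta|_{Y'}.\]
The excess is nonnegative and additive, and $\ex(\g)<\eta_*$. A $Y'$-visible link has length at most its excess. Any other link $(x,y)$ has length at most $\mu r(x)$. In particular, all links have length at most $2\mu$, and (S3) will hold automatically.

\smallskip
\emph{Step 1. Choice of $p$.} Call $\beta$ \emph{bad} if $\ex(\beta)>\lambda|\beta|$. The links that belong to bad subchains can be covered by bad subchains so that no link is covered more than twice. Their total length is therefore at most $2\eta_*/\lambda=0.01$. The links that start in $f^{-1}(I)$ have total length at least $0.1-2\mu$. So some link $e=(x_i,x_{i+1})$ with $f(x_i)\in I$ belongs to no bad subchain. Put $p=x_i$. The link $e$ is not $Y'$-visible, so $r(p)>0$.

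If a subchain $\beta$ contains $e$, then $\ex(\beta)\le\lambda|\beta|$. It follows that
\begin{gather}
\text{$f$ increases by at least $|\beta'|-\lambda|\beta|$ along each subchain $\beta'$ of $\beta$,}\label{eq:rise}\\
\text{each link of $\beta$ has length at most $\mu(r(p)+|\beta|)$.}\label{eq:short}
\end{gather}

\emph{Step 2. Choice of $q$.} Let $q=x_k$ be the first vertex after $x_i$ with $d(p,q)\ge\delta r(p)$; it exists since $b\in Y$. Put $s=d(p,q)$ and $\beta_0=(x_i,\dots,x_k)$. By \eqref{eq:rise},
\[ s\ge f(q)-f(p)\ge(1-\lambda)|\beta_0|\ge(1-\lambda)s.\]
Thus $|\beta_0|\le2s$. By \eqref{eq:short}, $s\le\delta r(p)+\mu(r(p)+2s)$, and so $s\le2\delta r(p)$. Hence $(p,q)$ is a Whitney pair for $Y$. Since $r(p)\le f(p)$, condition (S1) holds. Also
\[ |\beta_0|+|\beta_0|_{Y'}\le\ex(\beta_0)+s\le(1+2\lambda)s<(1+\eta/2)s,\]
so $Y'$ does not $(\eta/2)$-guard $(p,q)$. By the choice of $Y'$, this pair has no $K$-Euclidean $\eta$-guard. Therefore it carries $\Gamma$.

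\smallskip
\emph{Step 3. Condition (S2).} Let $z\in W^-$, say $z\in P_{e'}$, where the link $e'$ starts at $x$. Let $t$ be the length of $\g$ from $x$ to $p$. Apply \eqref{eq:rise} and \eqref{eq:short} to the subchain from $x$ to $q$, whose length is at most $t+2s$. Since $r(p)\le s/\delta$, we get
\[ d(z,x)\le C\mu\,(s/\delta+t+2s)\le\frac{t+s}{100}\qquad\text{and}\qquad f(p)-f(x)\ge t-\frac{t+s}{100}.\]
As $d(x,p)\le t$, it follows that
\[ f(p)-f(z)-\tfrac12d(z,p)\ge\frac t2-\frac{t+s}{40}\ge-\frac s{10}.\]
For $z\in W^+$, argue in the same way with the subchain from $p$ to the end of the corresponding link.
\end{proof}

\subsection{Series and parallel composition}
Data belonging to a second site are marked with primes.

\begin{lem}\label{lem:series}
If $\Gamma$ is admissible, then so is $\Gamma\circ\Gamma$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:sites} with $Y=\{a,b\}$. In case (1) we are done. In case (2), a single chain $\g$ has two sites with $f(p)\le0.4$ and $f(p')\ge0.6$. Since $|\g|\le1.001$, the function $f$ never drops by more than $0.001$ along $\g$. So $q$ comes before $p'$. Let $W$ be the union of the sets $P_e$ over the links between them. It is connected, contains $q$ and $p'$, and lies in $W^+\cap W'^-$.

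Use $S^-\cup W^-$ for the source, $S^+\cup W\cup S'^-$ for the middle vertex, and $S'^+\cup W'^+$ for the sink. Keep the other branch sets of the two models. We have $f<1/2$ on $B\cup W^-$ and $f>1/2$ on $B'\cup W'^+$. By Lemma \ref{lem:extend}, $W$ avoids $W^-\cup(B\setminus S^+)$ and $W'^+\cup(B'\setminus S'^-)$. So the branch sets are disjoint, and we have a model of $\Gamma\circ\Gamma$. Conditions (C1) and (C2) follow from Lemma \ref{lem:extend}.
\end{proof}

\begin{lem}\label{lem:parallel}
If $\Gamma$ is admissible, then so is $\Gamma\parallel\Gamma$.
\end{lem}

\begin{proof}
By (S1), (S2) and (C1), each site satisfies
\begin{equation}\label{eq:cones}
\begin{aligned}
f(z)&\le f(p)-\tfrac12d(z,p)+2s&&\text{for }z\in W^-\cup B,\\
f(z)&\ge f(p)+\tfrac12d(z,p)-2s&&\text{for }z\in B\cup W^+.
\end{aligned}
\end{equation}
Suppose first that two sites, possibly on different chains, satisfy
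\begin{equation}\label{eq:side}
d(p,p')>8(s+s')\qquad\text{and}\qquad|f(p)-f(p')|\le\tfrac14d(p,p').
\end{equation}
By \eqref{eq:cones}, a common vertex of $W^-\cup B$ and $B'\cup W'^+$ would give
\[ f(p)-f(p')\ge\tfrac12d(p,p')-2(s+s')>\tfrac14d(p,p').\]
So these sets are disjoint, and by symmetry so are $W'^-\cup B'$ and $B\cup W^+$. The two extended models thus meet only in $W^-\cap W'^-$, which contains $a$, and in $W^+\cap W'^+$, which contains $b$. Merging their source sets and their sink sets shows that $(a,b)$ carries $\Gamma\parallel\Gamma$.

Now suppose that no two sites satisfy \eqref{eq:side}. Go through the finitely many pairs $(p,q)$ that occur in sites, in order of increasing $s$. Keep a pair if $d(p,p')>8(s+s')$ for all pairs $(p',q')$ kept before it. Let $Y$ consist of $a$, $b$ and the points $p$ of the kept pairs. Then
\begin{equation}\label{eq:close}
\dist(p,Y)\le16s\qquad\text{for every site.}
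\end{equation}
We have $|f(y)-f(y')|\ge d(y,y')/4$ for all $y,y'\in Y$. For two kept points this is the failure of \eqref{eq:side}. For pairs involving $a$ it is clear. For $b$ and a kept point $p$, it holds because $f(b)-f(p)\ge0.3$ and $d(p,b)\le1.001$. So $Y$ is $4$-Euclidean.

In case (2) of Lemma \ref{lem:sites}, \eqref{eq:close} would give a site with $s\le32\delta s<s$. Hence case (1) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sp}]
Define the diamond graphs by letting $\mathsf D_0$ be an edge and
\[ \mathsf D_{k+1}=(\mathsf D_k\circ\mathsf D_k)\parallel(\mathsf D_k\circ\mathsf D_k).\]
They are admissible by Lemmas \ref{lem:edge}, \ref{lem:series} and \ref{lem:parallel}.

It is classical that each graph without a $K_4$ minor is a subgraph of one built from edges by series and parallel compositions. The graph $\mathsf D_{k+1}$ contains $\mathsf D_k$, $\mathsf D_k\circ\mathsf D_k$ and $\mathsf D_k\parallel\mathsf D_k$ as minors respecting the terminals. By induction, $H$ is a minor of some $\mathsf D_k$. Then no pair carries $\mathsf D_k$, so every pair has a Euclidean guard with constants depending only on $H,N,C$. Apply Theorem \ref{thm:criterion}.
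\end{proof}

\section{The Laakso graphs and proofs of the main results}\label{sec:examples}

Let $\mathsf L_0$ be an edge of length $1$. To obtain $\mathsf L_{k+1}$ from $\mathsf L_k$, divide each edge into four equal edges and double the path formed by the middle two. With its path metric, $\mathsf L_k$ has diameter $1$. It is series-parallel, has maximum degree at most $3$, and for $k\ge1$ contains two disjoint copies of $\mathsf L_{k-1}$. These spaces are uniformly doubling, and the least distortion of their vertex sets in Hilbert space tends to infinity; see \cite{Laakso} and \cite[Theorem 2.3]{LP}. Recall also that a minor of maximum degree at most $3$ is always present as a subdivision \cite[Chapter 1]{Diestel}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Doubling spaces are separable. By a diagonal argument, it suffices to prove (1) and (2) for the finite subsets of $X$, with uniform constants. For these, Lemma \ref{lem:finite} provides a $2C$-turning graph inside $T$, and this graph has no $H$ minor. So (1) and (2) follow from Theorems \ref{thm:reduction} and \ref{thm:sp}.

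For (3), join the spaces $2^{-k}\mathsf L_k$ end to end and add the limit point. The result is compact, geodesic and doubling, and does not embed in Hilbert space. A subdivision of $K_4$ has no cut point, so any copy of it would lie in a single $\mathsf L_k$, which is impossible. Thus the space has no $K_4$ minor, and hence no $H$ minor.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:graphs}]
Shortest paths make a weighted graph, with any set of its vertices, a $1$-turning graph. A class of bounded treewidth omits a large grid, which is planar. So Theorems \ref{thm:sp} and \ref{thm:reduction} give the positive statements. If $\mathcal G$ contains all series-parallel graphs, it contains every $\mathsf L_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:peano}]
Assume (1), and fix a bounded turning metric and a doubling subset $X$. By compactness, $X$ is a finite union of pieces so small that each has bounded turning in an open set excluding some series-parallel minor. Theorem \ref{thm:main}(2) and Lemma \ref{lem:union} give (2). Clearly (2) implies (3).

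Suppose that (1) fails at a point $o$. Then each neighborhood of $o$ contains a homeomorphic copy of every $\mathsf L_k$, and we may choose the copy to avoid $o$. So there are disjoint copies $\Lambda_k$ of $\mathsf L_k$ in $T\setminus\{o\}$ that converge to $\Lambda_\infty=\{o\}$. Give $\Lambda_k$ the metric of $2^{-k}\mathsf L_k$, and put points of $\Lambda_k$ and $\Lambda_l$ at distance $2^{-k}$ when $k<l\le\infty$. This metric induces the given topology on the compact union of these sets. By Hausdorff's extension theorem \cite{Hausdorff}, it extends to a metric $d_0$ that induces the topology of $T$.

Let $d(x,y)$ be the infimum of the $d_0$-diameters of arcs from $x$ to $y$. Since $T$ is a Peano continuum, $d$ is a bounded turning metric with the same topology. We have $d\ge d_0$, with equality on each geodesic space $\Lambda_k$. Measured in $d$, the distances $\rho_k=\dist(o,\Lambda_k)$ tend to $0$ and satisfy $\rho_k\ge\diam\Lambda_k$. Pass to a subsequence along which $\rho_k$ decreases by a factor of at least $10$ at each step. The union of the corresponding sets $\Lambda_k$ is doubling and does not embed in Hilbert space. Hence (3) fails.
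\end{proof}

\end{document}
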